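\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{A short proof of the mixed moment theorem for Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products of independent random Vandermonde matrices and deterministic diagonal
matrices are studied. A theorem of Ryan and Debbah says that the mixed moments
of such products converge, and gives a criterion for the limit to be a rational
polynomial in the moments of the factors. A short and self-contained proof is
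presented. One elementary inequality reduces all terms in the moment expansion
to the case of uniform phases, with no distinction between the terms which
survive in the limit and those which do not. Continuity of the phase densities
is not used. It is enough that all their powers are integrable, and this
condition is shown to be necessary. Almost sure convergence is also obtained.
\end{abstract}

\section{Introduction}
For some families of large independent random matrices, the spectrum of a sum or
a product can be predicted from the spectra of the individual matrices. Such a
rule is a {\bf convolution}, and solving it for an unknown factor is
{\bf deconvolution}. Free probability supplies the rule for unitarily invariant
matrices~\cite{nicaspeicher}. It does not cover the $N\times L$ Vandermonde
matrices
\begin{equation} \label{vandermonde}
  \bV = \frac{1}{\sqrt{N}}\left(e^{-jm\omega_l}\right)_{0\leq m<N,\;1\leq l\leq L}
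\end{equation}
with i.i.d.\ phases $\omega_l\in[0,2\pi)$, which appear in irregular sampling
and in wireless communications.

For one matrix with uniform phases, Nordio, Chiasserini and
Viterbo~\cite{nordio} obtained the limit moments by counting integer solutions
of linear equations. Ryan and Debbah~\cite{rd1} included diagonal matrices and
continuous phase densities. Tucci and Whiting~\cite{tucci} treated one matrix by
Fourier series. They allow densities with all powers integrable, but need a
positivity or summability condition on the Fourier coefficients. Boedihardjo and
Dykema~\cite{bd} found all $*$-moments of one square matrix with uniform phases.

The general result for several matrices is Theorem~1 of Ryan and
Debbah~\cite{rd2}. It says that every alternating mixed moment converges, and
that the limit is a polynomial in the moments of the factors as long as no
product $\bV_1^H\bV_2$ joins two different phase distributions. The main
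difficulty is the passage from uniform to general phases, for which one must
show that certain integrals of products of Dirichlet kernels concentrate near a
diagonal. In~\cite{rd2}, a counting lemma for partitions and a rank computation
first select the leading terms. A localization lemma is then applied repeatedly.
Both its proof and the limit which follows it are obtained by adapting
Appendix~H of~\cite{rd1}.

This contribution replaces that analysis with the following observation:

{\em A trace is a sum over closed walks, and a closed walk stays connected when
any one step is removed. In each term, the smallest kernel can therefore be left
out of a spanning tree. The tree determines the size of the term, and the spare
kernel localizes it.}

The observation amounts to the inequality (\ref{key}) below. It applies to every
partition in the same way, it leaves only a one-dimensional integral to be
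estimated, and the tree it provides also gives the counting lemma. No result on
random matrices is quoted in the proof.

The remaining ingredients are known, and are proved here in the form needed. The
expansion over partitions, the polytope volumes and the final triangular
inversion come from~\cite{nordio,rd1,rd2}, and the limit formula is that
of~\cite{rd2}. Averaging the densities into a continuous function, to be tested
against a product of kernels, is a device from generalized Szeg\H{o} theorems;
see Avram and Brown~\cite{avrambrown} and the account in~\cite{als}. The
generalized H\"older inequalities of that theory are not needed here. Letting a
spanning tree depend on the point of integration is familiar from the sector
decomposition of Feynman integrals~\cite{hepp}.

Section~\ref{section:essentials} fixes the notation, and
Section~\ref{section:theorems} states the results and relates them
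to~\cite{rd2}. The whole proof of the main theorem is in
Appendix~\ref{mainproof}. Appendices~\ref{sharpproof} and~\ref{asproof} prove
two supplements, on which the main theorem does not depend.

\section{Random matrix background essentials} \label{section:essentials}
Matrices are written in boldface, $(\cdot)^H$ is the conjugate transpose, and
$j$ is the imaginary unit. For $L\times L$ matrices, $\tr=\frac{1}{L}\Tr$ is the
normalized trace. All limits are taken as $L\rightarrow\infty$.

Phases are regarded as points of $\T=\mathbb{R}/2\pi\mathbb{Z}$, and
$|t|\in[0,\pi]$ is the distance from $t\in\T$ to $0$. {\em Integrals over $\T$
and its powers are taken with respect to the uniform probability measure.} A
phase distribution with density $p$ on $[0,2\pi)$ thus has density $f=2\pi p$ on
$\T$.

Throughout, $\bV_1,\bV_2,\ldots$ are independent matrices of the form
(\ref{vandermonde}). The matrix $\bV_i$ is $N_i\times L$, its phases
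$\omega_{i,1},\ldots,\omega_{i,L}$ have density $f_i$ on $\T$, and
$L/N_i\rightarrow c_i<\infty$. Its moments are
\[
  V_r^{(i)}=\lim\E\left[\tr\left((\bV_i^H\bV_i)^r\right)\right].
\]
The matrices $\bD_1,\ldots,\bD_n$ are deterministic, diagonal and $L\times L$.
We fix indices $i_1,\ldots,i_{2n}$ and study
\begin{equation} \label{trace}
  X_L=\tr\left(\bD_1\bV_{i_1}^H\bV_{i_2}\cdots
      \bD_n\bV_{i_{2n-1}}^H\bV_{i_{2n}}\right).
\end{equation}
For the product to be defined we need $N_{i_{2k-1}}=N_{i_{2k}}$, and we call this
number $N^{(k)}$.

The set of partitions of $\{1,\ldots,n\}$ is $\mathcal{P}(n)$. For
$\pi\in\mathcal{P}(n)$, the number of blocks is $|\pi|$, and $b(k)$ is the block
containing $k$, with $b(n+1)=b(1)$. We write $\pi'\geq\pi$ when $\pi'$ equals
$\pi$ or is obtained from it by merging blocks.

\begin{definition}
The $\bD_k$ have a joint limit distribution if
$D_{k_1,\ldots,k_s}=\lim\tr(\bD_{k_1}\cdots\bD_{k_s})$ exists for every finite
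sequence $k_1,\ldots,k_s$. We then put
\[
  D_\pi=\prod_{W\in\pi}\lim\tr\Big(\prod_{k\in W}\bD_k\Big).
\]
\end{definition}

Two graphs are attached to each partition. Loops and parallel edges are allowed,
and directions are ignored when we speak of components, cycles and trees.

\begin{definition}
The column graph $H_\pi$ and the phase graph $G_\pi$ both have the edges
$1,\ldots,n$. Edge $k$ runs
\begin{align*}
  &\text{from } b(k) \text{ to } b(k+1) &&\text{in } H_\pi,\\
  &\text{from } (i_{2k-1},b(k)) \text{ to } (i_{2k},b(k+1)) &&\text{in } G_\pi.
\end{align*}
The vertices of each graph are the endpoints which occur.
\end{definition}

Thus $H_\pi$ is a closed walk through the $|\pi|$ blocks, and forgetting the
matrix index maps $G_\pi$ onto $H_\pi$. For a vertex $v=(i,W)$ of $G_\pi$ we put
$f_v=f_i$. The letter $C$ always runs over the connected components of $G_\pi$,
and $|C|$ is the number of vertices in $C$. Since $N_{i_{2k-1}}=N_{i_{2k}}$, all
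matrices occurring in $C$ have the same number of rows $N_C$ and the same aspect
ratio $c_C$. A largest forest in $G_\pi$ has
\[
  d(\pi)=\sum_C(|C|-1)
\]
edges. Finally, we set
\[
  \mathcal{B}(n)=\{\pi\in\mathcal{P}(n):\ d(\pi)=|\pi|-1\}.
\]
The vertices of $G_\pi$ correspond to the blocks of the partition called
$\rho(\pi)$ in~\cite{rd2}, and $\mathcal{B}(n)$ is the same set as there.

\section{Statement of main results} \label{section:theorems}
Our only assumption on the phase distributions is that
\begin{equation} \label{integrable}
  \int f_i(t)^r\,dt<\infty\quad\text{for all $i$ and all $r\geq1$}.
\end{equation}
This holds for every bounded density, and so for every density which is
continuous on the circle or on $[0,2\pi]$.

\begin{theorem} \label{main}
Assume (\ref{integrable}), and that the $\bD_k$ have a joint limit distribution.

(a) The limit $M=\lim\E[X_L]$ exists, and
\begin{equation} \label{formula}
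  M=\sum_{\pi\in\mathcal{B}(n)}K_\pi D_\pi
    \prod_C\Big(c_C^{|C|-1}\int\prod_{v\in C}f_v(t)\,dt\Big),
\end{equation}
where the $K_\pi$ are rational numbers determined by $\pi$ and
$i_1,\ldots,i_{2n}$.

(b) Suppose that $\bV_{i_{2k-1}}$ and $\bV_{i_{2k}}$ have the same phase
distribution for each $k$. Then
\begin{equation} \label{polynomial}
  M=\sum_{\pi\in\mathcal{B}(n)}D_\pi P_\pi,
\end{equation}
where each $P_\pi$ is a polynomial in the moments $V_r^{(i)}$, $r\leq n$, with
rational coefficients determined by $\pi$ and $i_1,\ldots,i_{2n}$.
\end{theorem}

Appendix~\ref{mainproof} contains the proof. Theorem~\ref{main} is Theorem~1
of~\cite{rd2}, with (\ref{integrable}) in place of continuity. The hypothesis in
(b) is written $\sigma\geq[0,1]_n$ there. The polynomial is displayed there with
one moment of the $\bD_k$ in each term, but products $D_\pi$ are meant, as the
proof and Theorem~2 of that paper show. The limit is one of expected traces;
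almost sure convergence is a separate statement in~\cite{rd2}, and is
Theorem~\ref{almostsure} below.

As an example, take $X_L=\tr(\bV_1^H\bV_2\bV_2^H\bV_1)$. For both partitions of
$\{1,2\}$ the phase graph is a cycle on two vertices, so $d(\pi)=1$, and only
the partition into singletons contributes. A directed cycle has $K_\pi=1$, as we
will see, and therefore $M=c_1\int f_1f_2$. If $f_1=f_2$, this equals
$V_2^{(1)}-1$, in agreement with Theorem~5 of~\cite{rd2}. In general, rotating
$f_2$ can change $M$ although it leaves the spectrum of $\bV_2^H\bV_2$
unchanged. The hypothesis in (b) can thus not be dropped.

\subsection{The condition on the densities}
A density which is continuous on the half-open interval $[0,2\pi)$ may blow up
at $2\pi$ and violate (\ref{integrable}). No valid case is lost by excluding
such densities, because the moments in the theorem are then infinite.

\begin{proposition} \label{sharp}
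If $c_i>0$ and $\int f_i^r=\infty$ for a positive integer $r$, then
$\E[\tr((\bV_i^H\bV_i)^r)]\rightarrow\infty$.
\end{proposition}

The proof is in Appendix~\ref{sharpproof}; for power singularities the divergence
was already noted in~\cite{rd1}. When the $N_i$ and $L$ grow at the same rate,
(\ref{integrable}) is therefore exactly the condition for all mixed moments to
exist. In particular, the condition on Fourier coefficients in Theorem~1
of~\cite{tucci} is not needed.

\subsection{Almost sure convergence}
\begin{theorem} \label{almostsure}
In the setting of Theorem~\ref{main}(a), assume also that
$\tr((\bD_k^H\bD_k)^r)$ is bounded in $L$ for all $k$ and $r$. Then
$X_L\rightarrow M$ almost surely.
\end{theorem}

This corresponds to Theorem~9 of~\cite{rd2}, and is proved in
Appendix~\ref{asproof}. The added assumption is automatic for real $\bD_k$. For
complex $\bD_k$ it cannot be omitted. Indeed,
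$\bD=R_L\,\mathrm{diag}(e^{2\pi jl/L})_{l\leq L}$ has $\tr(\bD^r)=0$ for
$0<r<L$, whatever the scalar $R_L$, while $\tr(\bD\bV_1^H\bV_2)$ is unbounded in
probability if $R_L$ grows fast enough.

\section{Conclusion and further directions}
The mixed moment theorem for Vandermonde matrices has been derived from one
inequality for closed walks and a count of grid points in a polytope. The same
argument gives the theorem for all phase densities for which the moments are
finite.

The reduction to uniform phases uses nothing about the Dirichlet kernel beyond
the bound on its modulus. It may therefore also be useful for the generalized
Vandermonde matrices of~\cite{rd1}. It gives no new information on the numbers
$K_\pi$, which must still be computed as volumes, for instance with the
algorithm of~\cite{rd2}.

\appendices

\section{The proof of Theorem~\ref{main}} \label{mainproof}
If $\bV_i$ and $\bV_{i'}$ both have $N$ rows, then entry $(l,l')$ of
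$\bV_i^H\bV_{i'}$ is $\kappa_N(\omega_{i,l}-\omega_{i',l'})$, where
\[
  \kappa_N(t)=\frac1N\sum_{m=0}^{N-1}e^{jmt}.
\]
Summing the geometric series and using $|1-e^{jt}|\geq2|t|/\pi$, we get
\begin{equation} \label{decay}
  |\kappa_N(t)|\leq\min\Big(1,\frac{\pi}{N|t|}\Big).
\end{equation}
Hence, for $\alpha>1$,
\begin{equation} \label{norm}
  \int|\kappa_N|^\alpha\leq\frac1N\int_0^\infty\min(1,u^{-\alpha})\,du
  =\frac{\alpha}{(\alpha-1)N}.
\end{equation}

\subsection{Expanding the trace}
With $l_{n+1}=l_1$, we have
\begin{equation} \label{expansion}
  X_L=\frac1L\sum_{l\in\{1,\ldots,L\}^n}a_lY_l,
\end{equation}
where $a_l=\prod_k\bD_k(l_k,l_k)$ and
\[
  Y_l=\prod_{k=1}^n
  \kappa_{N^{(k)}}(\omega_{i_{2k-1},l_k}-\omega_{i_{2k},l_{k+1}}).
\]
Group the tuples $l$ by the partition $\pi$ which records which $l_k$ are equal,
and let $S_\pi$ be the sum of $a_l$ over the group. Then
\[
  \sum_{\pi'\geq\pi}S_{\pi'}=\prod_{W\in\pi}\Tr\Big(\prod_{k\in W}\bD_k\Big)
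  =L^{|\pi|}(D_\pi+o(1)).
\]
Every $\pi'\neq\pi$ in this sum has fewer blocks than $\pi$, so induction on
$|\pi|$ gives $S_\pi=L^{|\pi|}(D_\pi+o(1))$.

For $l$ in the group of $\pi$, the distinct phases in $Y_l$ are independent, and
correspond to the vertices $v$ of $G_\pi$. Give each vertex a variable
$x_v\in\T$, put $\Delta_k(x)=x_v-x_{v'}$ when edge $k$ runs from $v$ to $v'$,
and set
\[
  F_\pi(x)=\prod_{k=1}^n\kappa_{N^{(k)}}(\Delta_k(x)).
\]
We obtain
\begin{equation} \label{grouped}
  \E[X_L]=\sum_{\pi}L^{|\pi|-1}(D_\pi+o(1))\int F_\pi\prod_vf_v(x_v)\,dx.
\end{equation}

\subsection{Reduction to uniform phases}
Write $\gamma_\pi=\prod_C\int\prod_{v\in C}f_v(t)\,dt$.

\begin{lemma} \label{reduction}
For every $\pi\in\mathcal{P}(n)$ we have $d(\pi)\geq|\pi|-1$ and
\[
  \int F_\pi\prod_vf_v(x_v)\,dx=\gamma_\pi\int F_\pi\,dx+o(L^{1-|\pi|}).
\]
\end{lemma}

\begin{IEEEproof}
Put $h_k(x)=|\kappa_{N^{(k)}}(\Delta_k(x))|\leq1$ and $h=\min_kh_k$. Given $x$,
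delete from $H_\pi$ an edge at which this minimum is attained. As $H_\pi$ is a
closed walk, what remains is connected and has a spanning tree $T$. This tree has
$|\pi|-1\leq n-1$ edges, so that $h^{1-1/n}\leq\prod_{k\in T}h_k^{1/n}$. At the
point $x$ we therefore have
\begin{equation} \label{key}
  |F_\pi|\leq h\prod_{k\in T}h_k\leq h^{1/n}\prod_{k\in T}h_k^{1+1/n}.
\end{equation}
The edges of any spanning tree $T$ of $H_\pi$ form a forest in $G_\pi$, since a
cycle would be mapped to a closed walk in $T$ with no repeated edge. This shows
that $d(\pi)\geq|\pi|-1$. It also allows us to integrate out one leaf of the
forest at a time, so that (\ref{norm}) gives
\begin{equation} \label{forest}
  \int\prod_{k\in T}h_k^{1+1/n}\,dx\leq\prod_{k\in T}\frac{n+1}{N^{(k)}}
  =O(L^{1-|\pi|}).
\end{equation}

Next, $F_\pi$ is unchanged when the same $t$ is added to all variables in one
component. Averaging over these rotations, we may replace $\prod_vf_v(x_v)$ in
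the integral by
\[
  g(x)=\prod_C\int\prod_{v\in C}f_v(x_v+t)\,dt.
\]
The function $g$ is continuous, by H\"older's inequality and the continuity of
translation in the Lebesgue space with exponent $|C|$. If all $\Delta_k(x)$
vanish, then $x$ is constant on each component, and $g(x)=\gamma_\pi$. For each
$\epsilon>0$, the function $\max_k|\Delta_k|$ is thus bounded away from zero on
the compact set $\{|g-\gamma_\pi|\geq\epsilon\}$. By (\ref{decay}),
$h\rightarrow0$ uniformly on that set. Since $g$ is bounded and $h\leq1$, it
follows that
\[
  \eta_L=\sup_x\,h(x)^{1/n}|g(x)-\gamma_\pi|\rightarrow0.
\]
Summing over all spanning trees $T$ of $H_\pi$, we conclude from (\ref{key}) and
(\ref{forest}) that
\begin{align*}
  \int|F_\pi|\,|g-\gamma_\pi|\,dx
  &\leq\eta_L\sum_T\int\prod_{k\in T}h_k^{1+1/n}\,dx\\
  &=o(L^{1-|\pi|}),
\end{align*}
as required.
\end{IEEEproof}

It matters that the error is compared with $L^{1-|\pi|}$, which is all that
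(\ref{grouped}) requires. The localization lemma of~\cite{rd2} (Lemma~2 there)
compares it with $L^{-d(\pi)}$, and on that scale the integral need not
concentrate when $\pi\notin\mathcal{B}(n)$. For $\tr(\bV_1^H\bV_2)$, for
instance, $d(\pi)=1$, while $N\int_{|t|>\delta}\kappa_N$ has a limit close to
$1/2$ for small $\delta>0$.

\subsection{Uniform phases}
\begin{lemma} \label{uniform}
There is a rational number $K_\pi$, determined by the graph $G_\pi$, such that
\[
  \int F_\pi\,dx=(K_\pi+o(1))\prod_CN_C^{1-|C|}.
\]
If $G_\pi$ is a directed cycle, then $K_\pi=1$.
\end{lemma}

\begin{IEEEproof}
Expanding the kernels gives $\int F_\pi=Z/\prod_kN^{(k)}$, where $Z$ is the
number of integer vectors with $0\leq m_k\leq N^{(k)}-1$ for which the linear
form $\sum_km_k\Delta_k$ is zero. For a directed cycle this says that all $m_k$
are equal, so that $\int F_\pi=N_C^{1-n}$ and $K_\pi=1$.

In general, let $U$ consist of a spanning tree in each component of $G_\pi$. The
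forms $\Delta_s$, $s\in U$, are linearly independent. For $k\notin U$, the path
in $U$ between the ends of edge $k$ gives
$\Delta_k=-\sum_{s\in U}\beta_{sk}\Delta_s$ with $\beta_{sk}\in\{0,\pm1\}$. The
condition on the $m_k$ thus reads
\[
  m_s=\sum_{k\notin U}\beta_{sk}m_k\qquad(s\in U).
\]
Here $\beta_{sk}\neq0$ only if $s$ and $k$ lie in the same component, and then
$N^{(s)}=N^{(k)}$. Hence $Z$ is the number of grid points
$u_k=m_k/(N^{(k)}-1)$, $k\notin U$, in the fixed polytope $Q$ defined by
\[
  0\leq u_k\leq1\ \ (k\notin U),\quad
  0\leq\sum_{k\notin U}\beta_{sk}u_k\leq1\ \ (s\in U).
\]
By convergence of Riemann sums, $Z/\prod_{k\notin U}N^{(k)}$ tends to the volume
$K_\pi$ of $Q$. (If all edges are in $U$, then $Z=K_\pi=1$.) This volume is
rational, because $Q$ has rational vertices and can be triangulated using these
vertices. Finally, $\prod_{s\in U}N^{(s)}=\prod_CN_C^{|C|-1}$.
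\end{IEEEproof}

\subsection{Passing to the limit}
By Lemmas~\ref{reduction} and~\ref{uniform}, the term for $\pi$ in
(\ref{grouped}) is
\[
  L^{|\pi|-1-d(\pi)}K_\pi D_\pi\gamma_\pi
  \prod_C\Big(\frac{L}{N_C}\Big)^{|C|-1}+o(1).
\]
The exponent of $L$ in front is zero for $\pi\in\mathcal{B}(n)$ and negative
otherwise. This proves (a).

Under the hypothesis of (b), the two ends of each edge of $G_\pi$ carry the same
density. The factor for $C$ in (\ref{formula}) is then $J_{|C|}^{(i)}$, where $i$
is the smallest matrix index occurring in $C$, and
\[
  J_r^{(i)}=c_i^{r-1}\int f_i(t)^r\,dt.
\]
Also $|C|\leq d(\pi)+1=|\pi|\leq n$. Now apply (a) to
$\tr((\bV_i^H\bV_i)^r)$. For this trace $G_\pi$ is a copy of $H_\pi$, so it is
connected, has $|\pi|$ vertices, and every partition contributes. The only
partition with $r$ blocks gives a directed cycle. Thus
\[
  V_r^{(i)}=J_r^{(i)}+\sum_{\pi\in\mathcal{P}(r),\ |\pi|<r}K_\pi J_{|\pi|}^{(i)}.
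\]
By induction, $J_r^{(i)}$ is a linear combination of
$V_1^{(i)},\ldots,V_r^{(i)}$ with rational coefficients depending only on $r$.
Substituting this in (\ref{formula}) gives (\ref{polynomial}), and
Theorem~\ref{main} is proved.

\section{The proof of Proposition~\ref{sharp}} \label{sharpproof}
We drop the index $i$. Put $\bA=\bV\bV^H$, and let $\bv(t)$ be the unit vector
$N^{-1/2}(e^{-jmt})_{0\leq m<N}$. Then $N\int\bv\bv^H\,dt$ is the identity
matrix, and
\[
  \E[\bv(t)^H\bA\bv(t)]=L\int|\kappa_N(t-y)|^2f(y)\,dy=\frac LN\phi_N(t),
\]
where $\phi_N$ is a Fej\'er mean of $f$. Jensen's inequality, applied first to
the spectral decomposition of $\bA$ and then to the expectation, gives
\begin{align*}
  \E[\tr((\bV^H\bV)^r)]&=\frac NL\int\E[\bv^H\bA^r\bv]\,dt\\
  &\geq\Big(\frac LN\Big)^{r-1}\int\phi_N^r\,dt.
\end{align*}
The Fej\'er means of an integrable function converge to it almost
everywhere~\cite[Ch.~I]{katznelson}. By Fatou's lemma, the right hand side tends
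to infinity.

\section{The proof of Theorem~\ref{almostsure}} \label{asproof}
As in~\cite{bdj,rd2}, we bound the fourth central moment. Fix $0<\epsilon<1$.
For every $r$, the entries of $\bD_k$ are bounded in modulus by
$(\Tr((\bD_k^H\bD_k)^r))^{1/(2r)}=O(L^{1/(2r)})$. The coefficients in
(\ref{expansion}) therefore satisfy $a_l=O(L^\epsilon)$ uniformly in $l$. Hence
$\E[|X_L-\E X_L|^4]$ is at most $O(L^{4\epsilon-4})$ times
\begin{equation} \label{fourth}
  \sum_{l^1,l^2,l^3,l^4}\Big|\E\prod_{s=1}^4(Y_{l^s}-\E Y_{l^s})\Big|,
\end{equation}
where the last two factors in the product are to be conjugated.

By independence, a term vanishes if one of its four tuples shares no column
number with the other three. For any other term, the union of the four closed
walks $l_1^s\rightarrow\cdots\rightarrow l_n^s\rightarrow l_1^s$ has at most two
components. If it has $w$ vertices, it contains a forest $T$ with at least $w-2$
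edges.

Multiply out the product, and use independent copies of the phases in each factor
$\E Y_{l^s}$. Up to sign, each of the sixteen resulting terms is the expectation
of a product of $4n$ kernels. Each phase or copy has a column number, so, as in
Lemma~\ref{reduction}, the edges of $T$ also form a forest on the phases. Bound
the kernels outside $T$ by $1$, and apply H\"older's inequality with exponent
$1/\epsilon$ for the joint density and $1/(1-\epsilon)$ for the kernels. By
(\ref{integrable}), (\ref{norm}) and integration leaf by leaf, the expectation is
$O(L^{-(1-\epsilon)(w-2)})$.

There are $O(L^w)$ terms in (\ref{fourth}) for each $w\leq4n$, so that
\[
  \E[|X_L-\E X_L|^4]=O(L^{-2+(4n+2)\epsilon}).
\]
For small $\epsilon$ this is summable in $L$. Markov's inequality and the
Borel--Cantelli lemma give $X_L-\E X_L\rightarrow0$ almost surely, and
Theorem~\ref{main}(a) completes the proof.

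\end{document}
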